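# The interval count problem is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interval count of an interval graph or interval order is the least number of distinct lengths in an interval representation. We prove that, for every fixed $k\ge2$, deciding whether the interval count is at most $k$ is NP-complete, both for graphs and for orders. This settles the complexity of a problem of Graham that is more than forty years old. We also classify the problem with two prescribed integer lengths $0<a<b$: it is solvable in polynomial time if $a$ divides $b$, and NP-complete otherwise.

## 1. Introduction

A *model* of a graph assigns a closed real interval $[\ell_x,r_x]$ to each vertex $x$, so that two vertices are adjacent exactly when their intervals meet. A *model* of a partial order is such an assignment with $x\prec y$ exactly when $r_x<\ell_y$. Graphs and orders that have models are *interval graphs* and *interval orders*. The *interval count* is the least number of distinct lengths in a model. An *$\{a,b\}$-model* is a model whose lengths all lie in $\{a,b\}$.

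### Previous results

The interval count was proposed by Graham, and studied by Leibowitz, Assmann and Peck [11] and by Fishburn [6]. Count one is classical: it characterizes the $K_{1,3}$-free interval graphs [13] and the $(\mathbf3+\mathbf1)$-free interval orders [14]. The complexity of recognizing count at most $k$ has been open for every $k\ge2$, both for graphs [10] and for orders [2].

Several restricted cases are understood.

* Models with lengths in $\{0,1\}$ were characterized by Skrien [15] for graphs, and by Boyadzhiyska, Isaak and Trenk [4] for orders. The latter authors also treat lengths $\{1,2\}$ when each element's length is given, and leave the unrestricted $\{1,2\}$ case open.
* Joos, Löwenstein, Oliveira, Rautenbach and Szwarcfiter [8] gave a polynomial algorithm for two lengths when the partition into short and long vertices is given, under a connectivity hypothesis.
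* Cerioli, Oliveira and Szwarcfiter [5] computed the interval count of extended-bull-free graphs.
* Biró, Kézdy and Lehel [2] characterized the orders of height three with count at most two.

Hardness was known for variants with additional input: a prescribed length for every vertex (Pe'er and Shamir [12]), or a partial model to be extended (Klavík, Otachi and Šejnoha [10]).

The interval count problem also motivates the study of the *length polyhedron* of an interval order [1, 9]. The interval count is the least number of distinct coordinates of a point of this polyhedron.

### New results

**Theorem 1.** For every fixed $k\ge2$, it is NP-complete to decide whether an interval graph, or an interval order, has interval count at most $k$. For $k=2$ this holds even for connected $K_{1,4}$-free graphs and for $(\mathbf4+\mathbf1)$-free orders.

In particular, approximating the interval count within a factor smaller than $3/2$ is NP-hard.

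**Theorem 2.** Fix integers $0<a<b$. Deciding whether an interval graph, or an interval order, has an $\{a,b\}$-model is in P if $a$ divides $b$, and is NP-complete otherwise.

Thus lengths $\{1,2\}$ are easy and lengths $\{2,3\}$ are hard. Both hardness results come from one reduction.

**Theorem 3.** Fix integers $0<a<b$ with $a\nmid b$. From a CNF formula $\Phi$ one can construct in polynomial time an interval order $P$, with connected incomparability graph $G$, such that:

1. if $\Phi$ is satisfiable, then $P$ has an $\{a,b\}$-model;
2. if $G$ has a model with at most two lengths, whatever their values, then $\Phi$ is satisfiable.

The obstructions used in the reduction are cycle inequalities of the kind studied in [6, 1, 9]. We build long cycles whose inequalities fail by an arbitrarily small margin. We then couple two cycles through one interval, which repairs the first cycle if it is short and the second if it is long. The same construction disproves a conjecture from [2] (Corollary 9).

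## 2. Preliminaries

We assume that all lengths are positive. This does not affect the interval count, since all right endpoints can be moved right by the same small amount.

Two elements of an order are *twins* if they have the same predecessors and the same successors. In any model, one twin may be given the interval of the other.

Write $x\sqsubset y$ if there are elements $w\prec x\prec w'$ with both $w$ and $w'$ incomparable to $y$. Then every model has
$$\ell_y\le r_w<\ell_x\le r_x<\ell_{w'}\le r_y,$$
so $x$ is strictly shorter than $y$.

We use standard facts about maximal cliques [7, 3]. A model of a graph $G$ orders its maximal cliques from left to right as $C_1,\dots,C_M$. This ordering is *consecutive*: each vertex $x$ lies in exactly the cliques $C_{i(x)},\dots,C_{j(x)}$, for some $i(x)\le j(x)$. Conversely, a consecutive ordering $\sigma$ defines an interval order $P_\sigma$, with $x\prec y$ if and only if $j(x)<i(y)$. The models of $P_\sigma$ are exactly the models of $G$ that induce $\sigma$.

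All problems in Theorems 1 and 2 belong to NP. Guess the partition into length classes, their values if these are prescribed, and, for a graph, the clique ordering. What remains is a system of linear inequalities.

The following lemma lets us pass between graphs and orders.

**Lemma 4.** Let $G$ be a connected interval graph. Let $\sigma,\tau$ be consecutive orderings with the same first clique and the same last clique. If $P_\sigma$ has a model with at most two lengths, then $P_\tau$ has a model in which every vertex keeps its length.

*Proof.* First suppose that $\tau$ arises from $\sigma=(C_1,\dots,C_M)$ by reversing a block $C_p,\dots,C_q$ with $1<p<q<M$. Let $X$ be the set of vertices lying in some but not all cliques of the block. Since both orderings are consecutive, no vertex of $X$ lies in a clique outside the block.

By connectivity there are vertices $y\in C_{p-1}\cap C_p$ and $y'\in C_q\cap C_{q+1}$. Both lie in every clique of the block. A vertex $x\in X$ either misses $C_q$, and then lies strictly inside $y$, or misses $C_p$, and then lies strictly inside $y'$. So all intervals of $X$ have the shorter length.

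Reflect the intervals of $X$ in the midpoint of their convex hull $H$. A vertex lying in every clique of the block meets the leftmost and the rightmost original interval of $X$. It therefore meets every subinterval of $H$ of the shorter length. A vertex lying in no clique of the block misses $H$. So the reflection reverses the comparabilities inside $X$ and changes nothing else. The result is a model of $P_\tau$.

For the general case we use the PQ-tree of $G$ [3]. The consecutive orderings are the leaf orders obtained by permuting the children of P-nodes and reversing the children of Q-nodes. In particular, one may mirror the whole subtree of a Q-node, or a consecutive run of subtrees at a P-node. Each such move reverses a block of leaves.

Process the nodes from the root down, giving each the child order it has in $\tau$. A child containing the first or last clique is already in place. So a Q-node containing one of these cliques needs no change, and any other Q-node is mirrored if necessary. At a P-node, the children containing neither end clique are consecutive and can be sorted by mirroring runs. Every reversed block avoids both end cliques, so the first case applies to each move. ∎

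## 3. The construction

Dividing by the greatest common divisor, assume that $a$ and $b$ are coprime and $2\le a<b$. Write
$$b=ma+\alpha,\qquad m\ge1,\quad 1\le\alpha\le a-1,$$
and put $K=a+4$.

We may assume that $\Phi$ has at least one clause and no empty clause, and that every variable occurs exactly twice positively and once negatively. This is a standard normalization (compare [16]). Replace the occurrences of a variable by distinct new variables, join these by a cycle of implications, and negate new variables where necessary. A variable may occur more than once in a clause.

### 3.1. Wires and lenses

A *wire* is a finite increasing sequence of real numbers, called its *sites*, whose consecutive differences lie in $\{a,b\}$. Its *steps* are the intervals between consecutive sites. An *A-step* has length $a$ and a *B-step* has length $b$. Steps of different wires are different objects, even when they coincide as intervals.

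We specify a wire by its first site and a word in $A,B$. Words, and the terms "first" and "last", always refer to the left-to-right order. Each wire is also declared *forward* or *backward*. The *direction of travel* is left to right on a forward wire and right to left on a backward wire.

A forward wire $F$ and a backward wire $W$ form a *lens* if:

* the first and last sites of $F$ are interior sites of $W$, and the wires share no other site;
* between these two sites, the wires have equally many A-steps and equally many B-steps.

Define the words
$$S=B^KAB^K,\qquad T=AB^{2K}.$$

**Lemma 5.** Let each pair $(\omega_i',\omega_i)$ be $(A,A)$, $(B,B)$ or $(T,S)$. Starting from a common site, the words
$$A^m\,\omega_1'\cdots\omega_r'\,B\qquad\text{and}\qquad B\,\omega_1\cdots\omega_r\,A^m$$
have the same letter counts, and they share only their first and last sites.

*Proof.* The letter counts clearly agree. The new sites produced by the initial $A^m$ lie strictly inside the initial $B$ of the second word.

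If $\omega_i'$ starts at $s$, then $\omega_i$ starts at $s+\alpha$. Since $0<\alpha<a$, the new sites produced by $\omega_i'$ lie strictly between the two ends of $\omega_i$. This settles the pairs $(A,A)$ and $(B,B)$. For $(T,S)$, these new sites are congruent to $s+a$ modulo $b$, whereas the sites of $S$ are congruent to $s+\alpha$ or $s+\alpha+a$. So none of them is shared. ∎

### 3.2. Gadgets

There is one gadget for each variable and one for each clause. Number the gadgets $0,\dots,N-1$. All sites of gadget $g$ will lie in $\mathbb Z+g/N$, so different gadgets share no site.

**Variable gadgets.** A variable gadget has a backward wire $W$ and forward wires $F_1,F_2$, with the following words.

| | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $W$ | $B$ | $B$ | $S$ | $B$ | $S$ | $A^m$ | $S$ | $A^m$ | $B$ |
| $F_1$ | | $A^m$ | $T$ | $B$ | $T$ | $B$ | | | |
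| $F_2$ | | | | $A^m$ | $T$ | $A^m$ | $T$ | $B$ | |

The wire $F_1$ starts at the site where $W$ starts column 2. The wire $F_2$ starts at the site where $W$ starts column 4. By Lemma 5, each forms a lens with $W$.

The A-step in the middle of a copy of $S$ is a *window*. The lens of $F_1$ contains the first and second windows, and the lens of $F_2$ contains the second and third. Assign the first and third windows to the positive occurrences of the variable, and the second to its negative occurrence.

Place the variable gadgets side by side in disjoint stretches of the line, with bounded gaps between them. The left ends of distinct windows are then at least $2Kb$ apart.

**Clause gadgets.** Let $c$ be the number of a clause. For every window $[v,v+a]$ in the construction, let $p_v$ be the unique point of $\mathbb Z+c/N$ in
$$\begin{cases}(v-1,\,v)&\text{if the window's occurrence belongs to this clause,}\\ (v,\,v+1)&\text{otherwise.}\end{cases}$$
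Take the sites $p_v+jb$ for $-4\le j\le4$, joined by B-steps.

The gap between consecutive groups of sites is an integer exceeding $2Kb-8b-2\ge ab$. It is therefore a nonnegative integer combination of $a$ and $b$, and we fill it with steps. This gives a word $\omega$ starting at some site $s$. The clause gadget consists of

* the forward wire $A^m\omega B$, starting at $s-ma$;
* the backward wire $BB\omega A^mB$, starting at $s-ma-b$.

They form a lens by Lemma 5. The backward copy of $\omega$ is the forward copy translated by $\alpha$.

For each occurrence in the clause, the step $[p_v,p_v+b]$ of the forward wire is its *bridge*. Every occurrence now has one window and one bridge.

Finally, prolong the backward wire of one clause by B-steps, until it extends at least $5b$ beyond all previously constructed sites on both sides. Call this wire the *backbone*.

**The wires near a window.** Let $[v,v+a]$ be a window and $[u,u+b]$ its bridge. Then
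$$v-1<u<v<v+a<u+b.$$
The following properties hold.

* **(W1)** The wire of the window has $K$ B-steps immediately on each side of it.
* **(W2)** The wire of the bridge has the consecutive sites $u+jb$, $|j|\le4$.
* **(W3)** Every other wire either stays outside $[v-3b,v+3b]$, or has consecutive sites $p+jb$, $|j|\le4$, for some $p\in(v,v+a)$.

Only (W3) needs checking. For a variable's forward wire whose lens contains the window, take $p=v+a-\alpha$. For the forward wire of another clause, take its point $p_v$. For the backward wire of any clause, take $p_v+\alpha$, which lies in $(v,v+a)$ because $1\le\alpha\le a-1$. All remaining wires are at distance at least $Kb$ from the window.

For $p$ as in (W3) we have $p-b<u$ and $p+b>u+b$. Hence
$$p+b\mathbb Z\quad\text{is disjoint from}\quad[u,v]\cup[v+a,u+b].\tag{1}$$

### 3.3. Pins

Put $\eta=1/(10N)$. We add auxiliary intervals called *pins*, each of length $a$ or $b$. They will force certain steps to be short or long.

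Every backward A-step $[s,s+a]$ that is not a window receives the three pins
$$[s-\eta+jb,\ s-\eta+(j+1)b],\qquad j=-1,0,1.$$

Every forward B-step $[s,s+b]$ that is not a bridge receives the two outer pins
$$[s-b+\eta,\ s+\eta],\qquad[s+b-\eta,\ s+2b-\eta],$$
and the middle pin
$$\begin{cases}[s+b-a-2\eta,\ s+b-2\eta]&\text{if }v-3b<s<v\text{ for some window }[v,v+a],\\ [s+2\eta,\ s+a+2\eta]&\text{otherwise.}\end{cases}$$

We call these steps *pinned*. In both cases the pins lie in $[s-2b,s+2b]$.

### 3.4. The order

At most two wires share any site. Define a linear *local order* on the steps incident with a site by three rules.

* **(L1)** Two steps of the same wire are ordered by its direction of travel.
* **(L2)** At the first site of a forward wire, its step comes after both steps of the backward wire. At its last site, its step comes before both.
* **(L3)** At a common site of $F_1$ and $F_2$, the steps of $F_1$ come before those of $F_2$.

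At each site $s$, move the ends of the incident steps to distinct points of $(s,s+\eta)$, increasing in the local order. Leave the pins unchanged. Call the resulting family of intervals the *reference model*. Let $P$ be its interval order and $G$ its intersection graph.

All sites lie in $\frac1N\mathbb Z$, and no pin endpoint lies in any interval $(s,s+\eta)$. So $P$ does not depend on the points chosen. Each variable gadget has constant size, and each clause gadget has size linear in the number of variables. The construction therefore takes polynomial time.

The following properties are read directly from the reference model.

* **(P1)** Consecutive steps of a forward wire are comparable, in left-to-right order. Consecutive steps of a backward wire are incomparable.
* **(P2)** In a lens $(F,W)$, the step of $W$ just left of the first site of $F$ precedes the first step of $F$ in $P$. The last step of $F$ precedes the step of $W$ just right of the last site of $F$.
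* **(P3)** A pinned A-step $e$ with middle pin $y$ satisfies $e\sqsubset y$. A pinned B-step $e$ with middle pin $y$ satisfies $y\sqsubset e$. In both cases the other two pins are the witnesses.

## 4. Proof of Theorem 3

**Lemma 6.** The window and the bridge of an occurrence are twins in $P$.

*Proof.* Let the window be $[v,v+a]$ and the bridge be $[u,u+b]$. In the reference model their left endpoints lie in $Z^-=(u,v+\eta)$, and their right endpoints lie in $Z^+=(v+a,u+b+\eta)$. It suffices to show that no right endpoint lies between their left endpoints, and no left endpoint lies between their right endpoints.

*Steps.* By (W1)–(W3) and (1), the only relevant sites are $u$ and $u+b$, used only by the bridge's wire, and $v$ and $v+a$, used only by the window's wire. Rule (L1) gives the following.

* At $u$, the neighbouring step ends before the bridge begins.
* At $v$, the neighbouring step ends after the window begins.
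* At $v+a$, the neighbouring step begins before the window ends.
* At $u+b$, the neighbouring step begins after the bridge ends.

So no step distinguishes the window from the bridge.

*Pins.* We show that no pin has its right endpoint in $Z^-$ or its left endpoint in $Z^+$. Both sets lie in $(v-1,v+b)$, so only pinned steps starting at a site $s$ with $|s-v|<3b$ matter. By (W1)–(W3), such a step is a forward B-step with $s\in p+b\mathbb Z$, where either $p\in(v,v+a)$ or $p=u$.

If $s<v$, then $s+b\le p$, because the step is not the bridge. All three pins begin before $p<v+a$. It remains to check their right endpoints,
$$s+\eta,\qquad s+b-2\eta,\qquad s+2b-\eta.\tag{2}$$

If $s>v$, all three pins end after $s>v+\eta$. It remains to check their left endpoints,
$$s-b+\eta,\qquad s+2\eta,\qquad s+b-\eta.\tag{3}$$

Suppose $p\in(v,v+a)$. The points in (2) and (3) are within $2\eta$ of $p+b\mathbb Z$. By (1), this progression is at distance at least $1/N=10\eta$ from $[u,v]\cup[v+a,u+b]$. So the points avoid both $Z^-$ and $Z^+$.

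Suppose $p=u$. In (2) we have $s\le u-b$, so each point is less than $u$ or equals $u+b-\eta$. It therefore avoids $Z^-$. In (3) we have $s\ge u+b$, so each point is at least $u+b+\eta$ or equals $u+\eta$. It therefore avoids $Z^+$. ∎

**Lemma 7.** If $P$ has a model with at most two lengths, then $\Phi$ is satisfiable.

*Proof.* By Lemma 6, we may give each window the same interval as its bridge. By (P3) there are exactly two lengths, every pinned A-step is short, and every pinned B-step is long. Write $|x|$ for the length of $x$ in this model.

Consider a lens $(F,W)$. List the steps of $F$ as $f_1,\dots,f_t$, and the steps of $W$ between the ends of $F$ as $w_1,\dots,w_t$, both from left to right. Let $w_0$ and $w_{t+1}$ be the adjoining steps of $W$. By (P1) and (P2),
$$w_0\prec f_1\prec\dots\prec f_t\prec w_{t+1},$$
and $w_i$ meets $w_{i+1}$ for $0\le i\le t$. This gives the cycle inequality
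$$\sum_{i=1}^t|f_i|\ <\ \ell_{w_{t+1}}-r_{w_0}\ \le\ \sum_{i=1}^t|w_i|.\tag{4}$$

The two sums have the same letter counts. If every B-step among the $f_i$ were long and every A-step among $w_1,\dots,w_t$ were short, the left sum would be at least the right sum. This contradicts (4). The only unpinned steps of these two kinds are bridges and windows. Therefore **every lens contains a short bridge or a long window.**

Call an occurrence *selected* if its window and bridge are short. A clause lens contains no window, so every clause has a selected occurrence. A variable lens contains no bridge, so its two windows are not both short. Hence the negative occurrence of a variable is never selected together with one of its positive occurrences. Some assignment therefore makes all selected literals true, and it satisfies $\Phi$. ∎

**Lemma 8.** If $\Phi$ is satisfiable, then $P$ has an $\{a,b\}$-model.

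*Proof.* Fix a satisfying assignment. For each occurrence, discard its bridge if the literal is true, and discard its window if the literal is false.

We list the remaining steps of each gadget in a linear order that extends all the local orders. Within each piece named below, steps are listed in the direction of travel.

* *A clause with forward wire $F$ and backward wire $W$.* Choose a discarded bridge. List the part of $F$ to its right, then $W$, then the part of $F$ to its left.
* *A true variable.* The second window is discarded. List the part of $W$ to its left, then $F_1$, then $F_2$, then the part of $W$ to its right.
* *A false variable.* The first and third windows are discarded. List the part of $W$ left of the first window, then $F_1$, then the part of $W$ between these two windows, then $F_2$, then the part of $W$ right of the third window.

Rule (L1) is respected because wires are split only at discarded steps. Rule (L2) is respected because the first step of each forward wire is listed after the piece of $W$ on which it starts, and its last step before the piece on which it ends. Rule (L3) is respected because $F_1$ is listed before $F_2$.

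Now take the original steps, of lengths exactly $a$ and $b$. Translate each remaining step to the right by an amount in $(0,\eta)$, with the amounts strictly increasing along each list. At every site $s$, the step ends then lie in $(s,s+\eta)$ in their local order. Together with all the pins, these intervals form an $\{a,b\}$-model of $P$ without the discarded steps. By Lemma 6, we may give each discarded step the interval of its retained twin. ∎

Lemma 8 proves part 1 of Theorem 3.

For part 2, let $e_1,\dots,e_t$ be the steps of the backbone. They form a path in $G$. Every other vertex meets this path, but meets none of $e_1,e_2,e_{t-1},e_t$. Thus $G$ and $G-\{e_1,e_2\}$ are connected, and $e_2$ is the only neighbour of $e_1$.

In any model of $G$, all intervals of $G-\{e_1,e_2\}$ therefore lie on the same side of $e_1$. So the maximal clique $\{e_1,e_2\}$ is first or last. The same holds for $\{e_{t-1},e_t\}$. After mirroring if necessary, any model of $G$ has the same first and last cliques as the reference model.

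If $G$ has a model with at most two lengths, Lemma 4 now gives such a model of $P$. By Lemma 7, $\Phi$ is satisfiable. This proves Theorem 3. ∎

## 5. Consequences

Every model of $P$ is a model of $G$. So Theorem 3 proves the hardness part of Theorem 2, for both graphs and orders.

**Proof of Theorem 1.** For $k=2$, apply Theorem 3 with $(a,b)=(2,3)$. All lengths in the reference model lie between $2-\eta$ and $3+\eta$, so no interval contains two disjoint others. Hence $P$ is $(\mathbf4+\mathbf1)$-free and $G$ is $K_{1,4}$-free.

For larger $k$, it suffices to give an operation that raises the interval count by exactly one. Place a model inside $(0,L)$, for some large $L$, and add the five intervals
$$y_i=[iL,(i+1)L],\qquad-2\le i\le2.$$
The resulting graph or order depends only on the original graph or order. Starting from an optimal model shows that the count rises by at most one.

Conversely, take any model of the enlarged graph or order. Each of $y_{-1}$ and $y_1$ meets $y_0$ and also meets an interval disjoint from $y_0$. So each contains an endpoint of $y_0$. They are disjoint, so together they contain both endpoints. Every original interval meets $y_0$ and avoids $y_{-1}$ and $y_1$, so it lies strictly inside $y_0$. The length of $y_0$ is therefore new, and the count rises by at least one. ∎

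Biró, Kézdy and Lehel [2, Conjecture 2.1] proposed a criterion for count at most two among $(\mathbf4+\mathbf1)$-free orders of *depth two*, where the longest $\sqsubset$-chain has two elements. The criterion asks for a short/long colouring that respects $\sqsubset$ and avoids certain six-element patterns called *springs*. They show that springs never occur in a two-length model coloured by length. The criterion fails, and no test of a colouring on subsets of bounded size can replace it.

**Corollary 9.** For every $r\ge7$ there is a $(\mathbf4+\mathbf1)$-free interval order of depth two and interval count at least three, with an assignment of lengths from $\{2,3\}$ that is realizable on every set of at most $r$ elements. In particular, the conjecture is false.

*Proof.* Take $(a,b)=(2,3)$ and $N=1$. Use a single lens, with forward word $AB^rB$ starting at $0$ and backward word $BBB^rAB$ starting at $-3$. There are no windows or bridges. Add pins and define the order as in Section 3. By (P3) and (4), it has no model with at most two lengths.

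Any set of at most $r$ elements omits a forward step. Discard that step and use the clause listing from Lemma 8. This realizes the set with the original lengths of its steps and pins.

A copy of $\mathbf4+\mathbf1$, a chain $x\sqsubset y\sqsubset z$, a wrongly coloured pair $x\sqsubset y$, and a spring are each witnessed by at most seven elements. None can occur in a $\{2,3\}$-model coloured by length, so none occurs here. ∎

## 6. The polynomial case

It remains to prove Theorem 2 when $a\mid b$. After scaling, the lengths are $1$ and an integer $\beta\ge2$. We first treat an order $P$ with $n$ elements. We may assume that it has no twins.

The idea is that a short interval of undetermined length splits the problem in two, and only polynomially many states need to be passed between the parts.

### Separators

Let $C_1,\dots,C_M$ be the clique ordering belonging to $P$. Put $p(x)=2i(x)-1$ and $q(x)=2j(x)-1$.

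**Lemma 10.** The order $P$ has a model with given positive lengths $\rho_x$ if and only if there are reals $z_0<z_1<\dots<z_{2M}$ such that, for all $x$,
$$z_{q(x)}-z_{p(x)}\ <\ \rho_x\ <\ z_{q(x)+1}-z_{p(x)-1}.\tag{5}$$

*Proof.* Given (5), choose $\ell_x\in(z_{p(x)-1},z_{p(x)})$ and $r_x\in(z_{q(x)},z_{q(x)+1})$ at distance $\rho_x$. Then $r_x<\ell_y$ exactly when $j(x)<i(y)$.

Conversely, take a model. Multiply all midpoints by a factor slightly below $1$, keeping the lengths. All intersections then have nonempty interior, so small translations make all endpoints distinct. The endpoints now form $2M$ alternating runs: the left endpoints with $i(x)=1$, the right endpoints with $j(x)=1$, the left endpoints with $i(x)=2$, and so on. Place the $z_i$ before, between and after these runs. ∎

For lengths in $\{1,\beta\}$ we may also require
$$0<z_{i+1}-z_i<\beta+1,\tag{6}$$
because any larger gap can be shrunk to $\beta+\frac12$ without violating (5).

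### Free elements

If $p(y)<p(x)$ and $q(x)<q(y)$, then necessarily $\rho_x=1$ and $\rho_y=\beta$. Call these lengths *forced*. Reject if some element is forced to have both lengths. Call an element *free* if its length is not forced.

Write $x\trianglelefteq y$ if $p(x)\le p(y)$ and $q(x)\le q(y)$. This is a partial order, since there are no twins. By definition, a free element is $\trianglelefteq$-comparable with every element.

The *interface* of a free element $x$ is the tuple $(z_{p(x)-1},\dots,z_{q(x)+1})$. The constraints (5) for elements $y\trianglelefteq x$ use only indices at most $q(x)+1$. Those for elements $y\trianglerighteq x$ use only indices at least $p(x)-1$. So the two groups interact only through the interface.

### Types

All our inequalities are strict, so we may assume that no two of the $z_i$ differ by an integer. The *type* of an interface is the array of integers $\theta_{ij}=\lfloor z_j-z_i\rfloor$ over its indices $i<j$. To *impose* a type is to require $\theta_{ij}<z_j-z_i<\theta_{ij}+1$ for all these pairs.

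**Lemma 11.**

1. For a free element $x$, one can list $O(\beta^3n^2)$ arrays that include every type compatible with (5), (6) and $\rho_x=1$.
2. If two interface tuples have the same type, then some increasing bijection $h:\mathbb R\to\mathbb R$ with $h(t+1)=h(t)+1$ maps the first to the second. Any such $h$ preserves all inequalities $z_j-z_i<d$ with $d\in\mathbb Z$.

*Proof.* (1) Write $p=p(x)$ and $q=q(x)$. Since $z_q-z_p<1$, all entries with both indices in $[p,q]$ are zero.

The entries $\theta_{p-1,j}$ for $p\le j\le q$ form a monotone sequence with at most two values. These values are consecutive and lie in $[0,\beta+1]$. This leaves $O(\beta n)$ possibilities. The same holds for the entries $\theta_{i,q+1}$ with $p\le i\le q$. The remaining entry $\theta_{p-1,q+1}$ has $O(\beta)$ possibilities.

(2) Let the tuples be $z$ and $z'$. Equality of types says that the map $z_i+d\mapsto z_i'+d$, for $d\in\mathbb Z$, is an increasing bijection between two discrete periodic sets. Extend it by linear interpolation to obtain $h$. Finally, $z_j<z_i+d$ implies $h(z_j)<h(z_i)+d$. ∎

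Because $\beta$ is an integer, the maps $h$ preserve (5), (6) and all imposed types. This is the only use of divisibility.

### The algorithm

Build an acyclic digraph with a source, a sink, and a node $(x,\theta)$ for every free element $x$ and every array $\theta$ in its list.

For distinct free elements $x\trianglelefteq x'$, put an arc from $(x,\theta)$ to $(x',\theta')$ if the following system in $z_{p(x)-1},\dots,z_{q(x')+1}$ is feasible:

* the inequalities (6);
* the types $\theta$ and $\theta'$, imposed on the two interfaces;
* the inequalities (5) for all $y$ with $x\trianglelefteq y\trianglelefteq x'$, where $x$ and $x'$ have length $1$, the other free elements have length $\beta$, and the remaining elements have their forced lengths.

Arcs leaving the source are defined in the same way, omitting the conditions that involve $x$ and starting the variables at $z_0$. Arcs entering the sink omit the conditions that involve $x'$ and end the variables at $z_{2M}$. An arc from the source to the sink makes both changes. The digraph has polynomial size, and each arc is tested by linear programming.

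We claim that $P$ has a $\{1,\beta\}$-model if and only if there is a path from the source to the sink.

Given a model, take a solution of (5) and (6) with no integer differences. Its short free elements, in $\trianglelefteq$-order and with their types, form such a path.

Conversely, take a path and a solution for each of its arcs. We glue these solutions from left to right. At a node $(x,\theta)$, the solution built so far and the solution for the next arc have exactly the interface variables of $x$ in common. Both have type $\theta$ there. By Lemma 11, applying a suitable $h$ to the next solution makes the two agree on the interface and preserves all its constraints.

Every element is $\trianglelefteq$-comparable with all free elements on the path, so its constraint (5) occurs on some arc. Only the elements on the path occur on two arcs, and they have length $1$ on both. The glued sequence therefore satisfies (5) for every element, and Lemma 10 gives a model. This proves the claim, and Theorem 2 for orders.

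### Graphs

Since the lengths are prescribed, the components of a graph can be treated separately. A complete component is trivial.

For any other component, consider each pair of distinct maximal cliques $C,C'$. Find a consecutive ordering with ends $C$ and $C'$, if one exists. This is a consecutive-ones problem [3], with the two additional requirements that all cliques other than $C$ be consecutive, and that all cliques other than $C'$ be consecutive.

Run the algorithm above on each of the resulting $O(n^2)$ orders. By Lemma 4, the component has a $\{1,\beta\}$-model if and only if one of these orders does. This completes the proof of Theorem 2. ∎
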